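\documentclass{article}
\usepackage{amsmath,amssymb}

\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{Theorem}[Lemma]{Theorem}
\newtheorem{Corollary}[Lemma]{Corollary}
\newtheorem{Definition}[Lemma]{Definition}
\newenvironment{Proof}{\par\noindent\textbf{Proof:}}{\hfill$\square$\medskip}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\Bet}{B_{et}}
\newcommand{\tr}{\mathrm{tr}}

\begin{document}

\begin{center}
{\bf\Large Homotopy Invariant Representation Theory\\[2pt] and the Algebraic $K$-theory of Fields}
\end{center}
\begin{center}
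Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}

The norm residue theorem \cite{Voe2} expresses the mod-$l$ motivic cohomology of a field $F$ through the cohomology of its absolute Galois group $G_F$. It does not say how to build the spectrum $KF$. Carlsson \cite{Car} proposed to build it out of Galois representations. If $F$ is {\em geometric}, that is, contains an algebraically closed field $k$, then Galois descent turns a continuous $k$-linear representation of $G_F$ into an $F$-vector space. This gives a map of commutative ring spectra
$$A_F:KRep_k[G_F]\longrightarrow KF .$$
Carlsson conjectured that $A_F$ becomes an equivalence after derived completion along the mod-$l$ dimension map. He made a twisted conjecture for all fields of positive characteristic, and he predicted that the same completion of the representation ring would produce Milnor $K$-theory. He also asked for an algebraic deformation $K$-theory which could take the place of the completion.

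\noindent The conjecture is verified in \cite{Car} for finitely generated abelian Galois groups, and Lyo \cite{Lyo} treated local fields of positive characteristic. Further cases have been announced by Carlsson and Joshua \cite{Car2,CJ}; we do not use them. By a different method, Bachmann, Burklund and Xu \cite{BBX} recover completed cellular motivic spectra from the Galois group and its cyclotomic character when the cohomological dimension is small.

\noindent In this paper we show that Galois representations do generate algebraic $K$-theory with finite coefficients, with no restriction on the Galois group, when derived completion is replaced by the requirement of homotopy invariance. The map $A_F$ is the value at $F$ of a map $A:\cR\to K$ of presheaves on smooth $k$-schemes, where $\cR(X)=KRep_k[\pi_1X]$ is the $K$-theory of local systems with finite monodromy. The target is homotopy invariant and satisfies Nisnevich descent. Let $L\cR$ be the universal presheaf under $\cR$ with these two properties. Our results are the following.

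\begin{itemize}
\item For every algebraically closed field $k$ and every prime $l\neq char(k)$, the map $L\cR\to K$ is an equivalence mod $l$. In particular
$$(L\cR)(F)^\wedge_l\simeq KF^\wedge_l$$
as commutative ring spectra, for every geometric field $F$ (Theorem \ref{main}).

\item For an arbitrary field of characteristic $p$ there is a more explicit statement, which needs no sheafification. We define the deformation $K$-theory $K^{def}F$ of semilinear mod-$p$ representations of $G_F$, and prove that there is a cofiber sequence
$$K^{def}F\longrightarrow KF\longrightarrow(\tau_{\geq1}KF)_{(p)} .$$
Thus $K^{def}F$ and $KF$ agree after completion at any $l\neq p$ (Theorem \ref{twisted}).

\item Applied to the complex representation ring, the same procedure produces Milnor $K$-theory (Theorem \ref{milnor}). For a geometric field of characteristic $p$ and $m$ prime to $p$, the result is the formula
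$$K^M_n(F)/m\;\cong\;H_n\bigl(R[\pi_1\Delta^\bullet_F]\otimes\Z/m\bigr),$$
where $\Delta^\bullet_F$ is the cosimplicial scheme of algebraic simplices.
\end{itemize}

\noindent These results fall short of Carlsson's goal in one respect. Imposing homotopy invariance uses the fundamental groups of varieties over $F$. Our models are therefore natural in $F$, but we do not prove that they are functors of the abstract profinite group $G_F$. We make no claim about the derived completion of $KRep_k[G_F]$ itself.

\noindent The proof of the first theorem follows Quillen's use of finite fields as a model for $BU$ \cite{Qui}. We change the coefficients of our representations to $\overline{\F}_p$, and then compare the \'etale classifying spaces of the groups $GL_n(\F_q)$ with Grassmannians. Related computations of Chow rings and motives are due to Guillot \cite{Gui} and Totaro \cite{Tot}. The main difficulty is that local systems can be pushed forward only along \'etale covers, so that an isomorphism of motives does not suffice. Section \ref{traces} deals with this. The second theorem rests on Lang's isogeny, whose use in $K$-theory goes back to Quillen and Friedlander \cite{Fri}. The third is modelled on Lawson's Bott cofiber sequence \cite{Law}.

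\section{Preliminaries}

Until Section \ref{sectwisted}, $k$ is an algebraically closed field and $l\neq char(k)$ is a prime. Presheaves are defined on the category $Sm$ of smooth separated $k$-schemes of finite type. They are extended to fields, henselian local rings and similar limits by filtered colimits. For a presheaf of spectra $E$, put $Sing(E)(X)=|E(X\times\Delta^\bullet)|$. The motivic localization $LE$ is the colimit obtained by applying $Sing$ and Nisnevich sheafification alternately \cite{MV}. We have $LK\simeq K$.

\noindent A Nisnevich sheaf $\cF$ is {\em strictly homotopy invariant} if all the functors $H^i(-,\cF)$ are homotopy invariant. Its contraction is $\cF_{-1}(X)=\cF(X\times\Gm)/\cF(X)$, which we identify with the sections vanishing along $X\times1$. We use the following results of Morel \cite{Mor1,Mor2}.

\begin{enumerate}
\item[(M1)] The homotopy sheaves of $LE$ are strictly homotopy invariant, and they vanish in negative degrees if $E$ is connective. Strictly homotopy invariant sheaves are closed under kernels, cokernels, sums and contraction. Contraction is exact on them.

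\item[(M2)] For such a sheaf, restriction to a dense open set $U\subseteq X$ is injective. A section over $U$ extends to $X$ provided that, for each point $x$ of codimension one, its restriction to the fraction field of $\mathcal{O}^h_{X,x}$ comes from $\mathcal{O}^h_{X,x}$.

\item[(M3)] For $n\geq1$ we have $\cF_{-n}(k)=Hom(K^{MW}_n,\cF)$ and $K^M_n=K^{MW}_n/\eta$. In $K^{MW}_*$ one has $[ab]=[a]+[b]+\eta[a][b]$. Since $-1$ is a square in $k$, one also has $2\eta=0$, $[a^m]=m[a]$ and $[a^2b]=2[a]+[b]$.

\item[(M4)] If $Z\subset X$ is smooth and closed of codimension $c\geq1$, with normal bundle $N$, then $H^i_Z(X,\cF)\cong H^{i-c}(Z,\cF_{-c}(\det N))$. The twist is formed by letting a unit $u$ act as $1+\eta[u]$.
\end{enumerate}

\noindent For a discrete group $Q$, let $\Bet Q$ be the presheaf of groupoids of \'etale $Q$-torsors. For finite $Q$ it is motivically equivalent to the usual colimit of smooth quotients $U/Q$ \cite{MV}. Cohomology of quotient stacks is computed on these approximations.

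\noindent We write $M(Y)$ for the motive of a presheaf $Y$ in Voevodsky's category $DM=DM(k;\F_l)$ \cite{MVW}. A motive is {\em Tate} if it lies in the localizing subcategory generated by the $\F_l(j)$. The functor
$$h(N)=\bigoplus_{i,j}Hom(\F_l(j)[i],N)$$
is conservative on Tate motives, and takes values in modules over $h(\F_l)=\F_l[\tau]$. For Tate $N$, the module $h(N)[\tau^{-1}]$ is the homology of the \'etale realization of $N$ tensored with $\F_l[\tau^{\pm1}]$. The realization of $M(\Bet Q)$ is the chain complex of $Q$.

\noindent Finally, we recall four results from $K$-theory.

\begin{enumerate}
\item[(K1)] If $W$ is a strictly henselian local ring in which $l$ is invertible, then $\pi_*KW^\wedge_l=\Z_l[\beta]$, where $\beta$ generates the Tate module of the roots of unity. Any homomorphism between two such rings therefore induces an equivalence mod $l$ \cite{Gab,Sus}.

\item[(K2)] For $p\neq l$ we have $H_*(GL_\infty(\overline{\F}_p);\F_l)\cong H_*(BU;\F_l)$ \cite{Qui}.

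\item[(K3)] If $F\supseteq k$, then $K_*(F;\Z/l^\nu)\cong(K^M_*(F)/l^\nu)[\beta]$. This follows from the norm residue theorem and the motivic spectral sequence \cite{Voe2}, \cite[Ch.~VI]{Wei}.

\item[(K4)] If $char(F)=p$ and $n\geq1$, Frobenius acts on $K_nF$ as the Adams operation $\psi^p$. Hence $K_nF$ has a finite filtration on whose quotients Frobenius acts as multiplication by various $p^j$ with $j\geq1$ \cite{Kra,Sou}.
\end{enumerate}

\section{Categories of local systems}

\begin{Definition}
For a local ring $W$, let $Loc_W(X)$ be the category of locally constant \'etale sheaves of finitely generated free $W$-modules on $X$. Let $\cR_W(X)$ be the spectrum attached to its groupoid of isomorphisms under direct sum. We write $\cR=\cR_k$.
\end{Definition}

\noindent For connected $X\in Sm$ this is the category of representations of $\pi_1X$ with open kernel. The functor $V\mapsto V\otimes_k\mathcal{O}_X$ takes values in vector bundles, by \'etale descent. It defines the {\em representational assembly} $A:\cR\to K$, whose value at a field $F$ is $A_F$. Let $\cC$ be the cofiber of $A$ smashed with the mod-$l$ Moore spectrum. Our aim is to show that $L\cC\simeq*$.

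\begin{Proposition}\label{transfer}
Every finite \'etale map $f:Y\to X$ induces maps $\tr_f:(\pi_iL\cC)(Y)\to(\pi_iL\cC)(X)$ on sections of the homotopy sheaves. They are compatible with composition, base change and disjoint unions. The composite $\tr_ff^*$ is multiplication by $[f_*k]\in(\pi_0L\cR)(X)$.
\end{Proposition}

\begin{Proof}
Let $E$ be a presheaf of spectra which takes finite disjoint unions to products. Define a presheaf on $Sm/X$ by $E^f(X')=E(X'\times_XY)$. The construction $E\mapsto E^f$ commutes with $Sing$ and with filtered colimits. It also commutes with Nisnevich sheafification, because a finite \'etale cover of a henselian local scheme is a finite disjoint union of henselian local schemes. Hence $L(E^f)\simeq(LE)^f$.

Direct image along $f$ gives maps $\cR^f\to\cR|_X$ and $K^f\to K|_X$ which commute with $A$. We obtain $\cC^f\to\cC|_X$, and we apply $L$. Each of the stated identities comes from a natural isomorphism of additive functors which is compatible with $V\mapsto V\otimes_k\mathcal{O}$. The last comes from the projection formula.
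\end{Proof}

\section{An example}

The permutation representation $f_*k$ is far from trivial in the representation ring. We show here that it becomes trivial mod $l$ up to homotopy. The inductive step is adapted from Serre's splitting principle for \'etale algebras \cite{GMS}.

\begin{Proposition}\label{degree}
If $f$ is finite \'etale of degree $n$, then $[f_*k]=n$ in the sheaf $\mathcal{A}=(\pi_0L\cR)/l$.
\end{Proposition}

\begin{Proof}
By (M1) and (M2) it is enough to treat \'etale algebras over fields. We use induction on $n$, the case $n\leq1$ being clear.

Let $n=2$. In characteristic $2$ the algebra is a fiber of the Artin--Schreier cover of $\A^1$, and homotopy invariance gives the result. Otherwise $f_*k=k\oplus\chi_a$, where $\chi_a$ is the quadratic character of a unit $a$. Let $\psi_a$ be the Kummer character of $a$ with values in $\mu_{2l}(k)$. Then $\phi(a)=[\psi_a]-1$ defines an element of $\mathcal{A}_{-1}(k)$. Since $\chi_a=\psi_{a^l}$, (M3) gives
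$$[\chi_a]-1=\phi(a^l)=l\phi(a)=0 .$$

Let $n\geq3$. Let $U\subset\A^n$ be the space of separable monic polynomials, and let $f$ be the cover obtained by adjoining a root. Every \'etale algebra of degree $n$ over an infinite field is pulled back from $f$. Over the henselization at the generic point of the discriminant hypersurface, the universal polynomial splits into factors of degrees $2$ and $n-2$. By induction, $[f_*k]-n$ vanishes on the fraction field of this henselization. By (M2) it extends to $\A^n$, so it is constant. It vanishes at the $k$-points of $U$.
\end{Proof}

\begin{Definition}
Let $\cT$ be the category of strictly homotopy invariant sheaves of $\F_l$-vector spaces equipped with traces $\tr_f$ for all finite \'etale maps $f$. The traces are required to be compatible with composition, base change and disjoint unions, and to satisfy $\tr_ff^*=\deg f$.
\end{Definition}

\begin{Corollary}\label{inT}
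The sheaves $(\pi_iL\cC)/l$ belong to $\cT$.
\end{Corollary}

\section{Sheaves with \'etale traces}\label{traces}

The category $\cT$ contains Voevodsky's homotopy invariant sheaves of $\F_l$-vector spaces with transfers, such as $K^M_n/l$. It is closed under contraction, and under kernels and cokernels of maps which preserve traces. Direct image along a finite map is exact, so traces act on cohomology. It follows, using (M1), that for $\cF\in\cT$ and $X\in Sm$ the sheafification of $H^i(X\times-,\cF)$ is again in $\cT$.

\noindent The {\em $l'$-topology} is generated by the Nisnevich covers and by the finite \'etale covers of constant degree prime to $l$; compare \cite{Kel}. Let $\cD$ be the derived $\infty$-category of $l'$-sheaves of $\F_l$-vector spaces. For a presheaf of spaces $Y$, let $[Y]\in\cD$ be the sheafified complex of mod-$l$ chains. Equivalences in $\cD$ are detected on the unramified extensions of the rings $\mathcal{O}^h_{X,x}$ which correspond to Sylow $l$-subgroups. These rings have pro-$l$ fundamental group.

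\begin{Lemma}\label{descent}
Every $\cF\in\cT$ is an $l'$-sheaf, and its $l'$-cohomology agrees with its Nisnevich cohomology.
\end{Lemma}

\begin{Proof}
It suffices to work over a henselian local scheme. There every $l'$-cover is refined by a finite \'etale cover of degree prime to $l$. The trace, divided by the degree, contracts the augmented \v{C}ech complex of such a cover. The terms of the \v{C}ech nerve are finite disjoint unions of henselian local schemes, so Cartan's criterion applies.
\end{Proof}

\noindent A map of connective objects of $\cD$ is a {\em $\cT$-equivalence} if it induces an isomorphism on $H^*(-,\cF)$ for every $\cF\in\cT$.

\begin{Lemma}\label{tensor}
The $\cT$-equivalences are closed under colimits and tensor products. A map of presheaves of spaces which induces a $\cT$-equivalence induces an isomorphism of motives.
\end{Lemma}

\begin{Proof}
Closure under colimits is clear. For tensor products it is then enough to tensor with $[X]$ for $X\in Sm$. This case holds because $R\Gamma(X\times-,\cF)$ is a bounded below complex with cohomology sheaves in $\cT$.

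The cone of the map of motives is effective and connective. If it were non-zero, it would map non-trivially to a shift of its lowest homotopy sheaf, which lies in $\cT$.
\end{Proof}

\begin{Lemma}\label{eta}
For $\cF\in\cT$, the map $\eta:\cF_{-1}\to\cF_{-2}$ is zero.
\end{Lemma}

\begin{Proof}
Replacing $\cF$ by $\cF(X\times-)$, we need only consider $x\in\cF_{-1}(k)$. If $l$ is odd, we use $2\eta=0$. Let $l=2$, and write $\phi(u)=u^*x$ for a unit $u$. By (M3), $\phi(u)$ depends only on the square class of $u$. We must show that $\phi(sa)=\phi(s)+\phi(a)$ for independent variables $s$ and $a$.

Let $E=k(a)$, and let $\tr$ be the trace for $E(\sqrt a)/E$. On the complement of $s(s^2-a)=0$ in the affine line over $E$, consider the section
$$\Psi=\tr\,\phi(s+\sqrt a)+\phi\bigl(s(s^2-a)\bigr)+\phi(sa).$$
We examine $\Psi$ over the henselizations at the missing points, recalling that $-1$ and $2$ are squares.

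At $s=0$ the first term is regular and the other two cancel. At $s^2=a$ there is a square root $\alpha$ of $a$ congruent to $s$. The trace is $\phi(s-\alpha)+\phi(s+\alpha)$. Since $s(s+\alpha)$ is a square, the middle term is $\phi(s-\alpha)$. Hence $\Psi=\phi(s+\alpha)+\phi(sa)$, which is regular. By (M2), $\Psi$ extends to the affine line and is constant.

At $s=\infty$ the element $s+\sqrt a$ has the square class of $s$, so the trace is $2\phi(s)=0$. Also $s^2-a$ is a square there. Hence $\Psi=\phi(s)+\phi(sa)$. Since $\Psi$ is constant, the section $\phi(s)+\phi(sa)$ extends from $\Gm$ over $\infty$. It is therefore constant as well, and its value at $s=1$ is $\phi(a)$.
\end{Proof}

\noindent Call $\cN\in\cT$ {\em null} if $\cN_{-n}(k)=0$ for all $n\geq0$. The next result says that, up to null sheaves, every object of $\cT$ is made of Milnor $K$-theory.

\begin{Proposition}\label{approx}
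For each $\cF\in\cT$ there is a map $\bigoplus_\alpha K^M_{n_\alpha}/l\to\cF$ in $\cT$ whose kernel and cokernel are null.
\end{Proposition}

\begin{Proof}
By (M3) and Lemma \ref{eta}, an element of $\cF_{-n}(k)$ determines a map of sheaves $g:K^M_n/l\to\cF$. We claim that $g$ preserves traces. For $n=0$ this is the formula $\tr_ff^*=\deg f$, so let $n\geq1$.

By (M2) it is enough to consider finite separable field extensions $E'/E$. Restriction along a separable extension of degree prime to $l$ is injective on $\cF$. By base change and transitivity we may therefore assume that $G_E$ is a pro-$l$ group and that $E'/E$ is cyclic of degree $l$. By a lemma of Bass and Tate \cite{BT}, $K^M_n(E')/l$ is then generated by symbols $\{u,b_2,\ldots,b_n\}$ with $b_i\in E^*$. (In characteristic $p$, apply the lemma to the perfect closures and raise the entries to a power of $p$.)

Fix the $b_i$, and regard
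$$\delta(u)=\tr\,g\{u,b_2,\ldots,b_n\}-g\{N_{E'/E}u,b_2,\ldots,b_n\}$$
as a section of $\cF$ over the Weil restriction $R_{E'/E}\Gm$. It vanishes over any field which splits $E'$. The complement of this torus in the affine space $R_{E'/E}\A^1$ is an irreducible divisor, and the henselization at its generic point splits $E'$. By (M2), $\delta$ extends to the affine space, so it is constant. Since $\delta(1)=0$, the claim follows.

Now choose a basis of every $\cF_{-n}(k)$, and take the sum of the corresponding maps. The group $(K^M_n/l)_{-m}(k)=K^M_{n-m}(k)/l$ is $\F_l$ for $m=n$ and is zero otherwise. So the sum induces an isomorphism under each of the exact functors $(-)_{-m}(k)$.
\end{Proof}

\section{The case of a finite general linear group}

Let $\kappa=\overline{\F}_p$, where $p\neq l$ is a prime. The group $GL_n(\kappa)$ is the union of the groups $GL_n(\F_q)$ with $q\equiv1$ mod $l^2$. A Sylow $l$-subgroup of such a group has the form $S=\mu\wr P$, where $\mu$ is a cyclic $l$-group and $P$ is a Sylow $l$-subgroup of the symmetric group $\Sigma_n$. The map $\Bet S\to\Bet GL_n(\F_q)$ is finite \'etale of degree prime to $l$.

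\begin{Proposition}\label{null}
If $\cN$ is null, then $H^*(BGL_n,\cN)=0$ and $H^*(\Bet GL_n(\kappa),\cN)=0$.
\end{Proposition}

\begin{Proof}
Call a smooth quotient stack {\em acyclic} if its cohomology with coefficients in every null sheaf vanishes. A point is acyclic, and so is a vector bundle over an acyclic stack. Contractions of null sheaves are null, and the twist in (M4) is trivial by Lemma \ref{eta}. Hence, for a smooth closed substack $Z\subset X$, if two of $Z$, $X$ and $X-Z$ are acyclic then so is the third. Grassmannians are therefore acyclic, and so is $BGL_n$.

Let $\cW$ be the smallest class of permutation groups $(P,X)$ which contains the trivial group on one point and is closed under direct products and under $P\mapsto P\wr C_l$. It contains the Sylow $l$-subgroups of symmetric groups. Induction on the construction gives two further properties.
\begin{itemize}
\item If $(P,X)\in\cW$ and $J\subseteq X$, then the stabilizer $(P_J,X)$ lies in $\cW$. Indeed, the stabilizer of a subset in $P\wr C_l$ is either a product of stabilizers in $P$, or is conjugate to $P_{J'}\wr C_l$ for some $J'$.
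\item Every non-trivial group in $\cW$ is isomorphic to $C_l^I\rtimes P$ for some $(P,X)\in\cW$ and some non-empty $P$-stable subset $I\subseteq X$. One obtains $P$ by deleting an innermost wreath product from the construction.
\end{itemize}

Suppose that $\Bet P$ is acyclic for all $(P,X)\in\cW$ with $|P|\leq N$. Take such a $P$ and a $P$-stable subset $I\subseteq X$. The acyclic stack $[\A^I/P]$ is stratified by the stacks $[\Gm^J/P_J]$, where $J$ runs over the subsets of $I$ up to the action of $P$. By induction on $|I|$, all the stacks $[\Gm^I/P]$ are acyclic.

Let a cyclic $l$-group $\mu$ act on $\A^r$ by scalars. The quotient $(\A^r-0)/\mu$ has strata $\Gm\times\A^i$ for $0\leq i<r$. So the stack $[(\A^r-0)^I/(\mu^I\rtimes P)]$ is stratified by vector bundles over stacks $[\Gm^I/P']$. Here $P'$ is the stabilizer of a function on $I$, and it lies in $\cW$ by the first property. Letting $r$ grow, we find that $\Bet(\mu^I\rtimes P)$ is acyclic.

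By the second property and induction on $N$, this holds for all $(P,X)\in\cW$. In particular $\Bet S$ is acyclic. The trace shows that $\Bet GL_n(\F_q)$ is acyclic, and we pass to the colimit over $q$.
\end{Proof}

\noindent For the next result we use the norm functors of Bachmann and Hoyois \cite{BH}, identifying $DM$ with modules over the mod-$l$ motivic Eilenberg--MacLane spectrum \cite{HKO}. For a finite \'etale map $f$, the norm $f_\otimes$ is a symmetric monoidal functor on such modules. It extends Weil restriction, commutes with base change and filtered colimits, and distributes over finite sums as an indexed tensor product.

\noindent Apply $f_\otimes$ for the covers $f:U_r\to U_r/C_l$, where $U_r=\A^r-0$, take the underlying motive over $k$, and pass to the colimit over $r$. This gives the extended power $D:DM\to DM$; see \cite{BEH}. It commutes with filtered colimits, and it satisfies $D(M(\Bet H))\cong M(\Bet(H\wr C_l))$. Moreover $D(N\oplus N')$ is the sum of $D(N)$, $D(N')$ and copies of $N^{\otimes a}\otimes N'^{\otimes(l-a)}$ with $0<a<l$.

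\begin{Proposition}\label{tate}
The motive $M(\Bet GL_n(\kappa))$ is Tate, and $h(M(\Bet GL_n(\kappa)))$ has no $\tau$-torsion.
\end{Proposition}

\begin{Proof}
Call a motive {\em split} if it is a direct sum of objects $\F_l(j)[i]$ with $j\geq0$ and $i\leq2j$. Tensor products of split motives are split. For a non-trivial cyclic $l$-group $\mu$, the Gysin sequence over $B\Gm$ gives
\begin{equation}\label{lens}
M(\Bet\mu)\cong M(B\Gm)\oplus M(B\Gm)(1)[1],\qquad M(B\Gm)\cong\bigoplus_{j\geq0}\F_l(j)[2j],
\end{equation}
as in \cite[\S6]{Voe1}. So $M(\Bet\mu)$ is split.

We claim that $D$ preserves split motives. By the formula for sums it is enough to treat $\F_l(j)[2j-m]$ with $m\geq0$. The norm of $\F_l(1)[2]$ is the motive of the Thom space of a vector bundle of rank $l$, so the Thom isomorphism reduces us to $j=0$.

The object $f_\otimes(\F_l[m])$ is the reduced chain complex of the $C_l$-space $(S^m)^{\wedge l}$, twisted by the torsor $f$. This space is obtained from its fixed sphere $S^m$ by attaching finitely many free cells. Each free cell contributes a shift of the motive of $U_r$, which is self-dual over $U_r/C_l$. Dualize and pass to the colimit, in which the motive of $U_r$ becomes $\F_l$. We obtain a triangle
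$$V\longrightarrow D(\F_l[-m])\longrightarrow M(\Bet C_l)[-m]\longrightarrow V[1],$$
where $V$ is a sum of objects $\F_l[i]$ with $i\leq0$. There are no non-zero maps from $\F_l(j)$ to a shift of $\F_l$ when $j>0$. The last map therefore vanishes on all summands of positive weight, and the claim follows.

Hence $M(\Bet S)$ is split. By transfer, $M(\Bet GL_n(\F_q))$ is a retract of it. The two properties in the statement pass to retracts and to filtered colimits.
\end{Proof}

\section{Representational assembly in the geometric case}

If $k$ has characteristic $p>0$, let $W=\kappa=\overline{\F}_p\subseteq k$. If $k$ has characteristic zero, choose a prime $p\neq l$ and let $W\subset k$ be a strict henselization of $\Z_{(p)}$, with residue field $\kappa$. In both cases we have maps $\cR_\kappa\leftarrow\cR_W\to\cR$.

\begin{Proposition}\label{change}
The maps $[\Omega^\infty\cR_\kappa]\leftarrow[\Omega^\infty\cR_W]\to[\Omega^\infty\cR]$ are equivalences in $\cD$.
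\end{Proposition}

\begin{Proof}
We may evaluate on a ring with pro-$l$ fundamental group $G$. For each finite quotient $Q$ of $G$, the algebra $W[Q]$ is separable over the strictly henselian ring $W$, so it is a product of matrix rings over $W$. The three spectra are therefore sums of copies of $K\kappa$, $KW$ and $Kk$, indexed by the same set of irreducible representations. The two maps are isomorphisms on $\pi_0$, and they are equivalences mod $l$ by (K1). They thus induce isomorphisms on the mod-$l$ homology of the infinite loop spaces.
\end{Proof}

\noindent Let $\cM$ be the presheaf of groupoids underlying $Loc_\kappa$, and let $\sigma$ be the trivial local system of rank one. Direct sum makes $[\cM]$ an augmented commutative algebra in $\cD$. Consider the maps of augmented algebras
$$[\cM][\sigma^{-1}]\stackrel{\gamma}{\longrightarrow}[\Omega^\infty\cR_\kappa]\simeq[\Omega^\infty\cR]\stackrel{A}{\longrightarrow}[\Omega^\infty K],$$
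and call their composite $\theta$. The source of $\theta$ is $[\Z\times\Bet GL_\infty(\kappa)]$. The target is $[\Z\times BGL_\infty]$, as one sees on local rings from the plus construction. The map $\theta$ preserves the grading by rank.

\begin{Proposition}\label{theta}
The map $\theta$ is a $\cT$-equivalence.
\end{Proposition}

\begin{Proof}
It is enough to treat rank zero. By Lemma \ref{tensor}, $\theta$ induces a map
$$M(\theta):M(\Bet GL_\infty(\kappa))\longrightarrow M(BGL_\infty).$$
Both motives are Tate, the first by Proposition \ref{tate}.

The diagonal representation of $\mu_l^n$ is defined over $W$. The restriction of $\theta$ to $\Bet\mu_l^n$ is therefore the standard map $\Bet\mu_l^n\to B\Gm^n\to BGL_n\to BGL_\infty$. By (\ref{lens}) and the projective bundle formula, the first two arrows are surjective on $h$. Letting $n$ vary, we see that $M(\theta)$ is surjective on $h$.

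After $\tau$ is inverted, the source and target have the same finite dimension in each bidegree, by (K2). The kernel is therefore $\tau$-torsion, and it vanishes by Proposition \ref{tate}. So $M(\theta)$ is an isomorphism.

It follows that $\theta$ induces an isomorphism on cohomology with coefficients in any sum of sheaves $K^M_n/l$. With null coefficients both sides vanish, by Proposition \ref{null}. Proposition \ref{approx} now gives the result for all of $\cT$.
\end{Proof}

\begin{Theorem}\label{main}
Let $k$ be algebraically closed and let $l\neq char(k)$. The representational assembly induces an equivalence $L\cR/l\simeq K/l$. In particular, for every field $F\supseteq k$, the map $A_F$ extends to a natural equivalence of commutative ring spectra
$$(L\cR)(F)^\wedge_l\stackrel{\sim}{\longrightarrow}KF^\wedge_l .$$
\end{Theorem}

\begin{Proof}
Apply the bar construction $\F_l\otimes_{(-)}\F_l$ to the maps above. By Lemma \ref{tensor} and Proposition \ref{theta}, it takes $\theta$ to a $\cT$-equivalence. Since $\sigma$ augments to $1$, inverting $\sigma$ does not change the bar construction. Since $B\cM\simeq B\Omega^\infty\cR_\kappa$, the bar construction takes $\gamma$ to an equivalence. Consequently $[B\Omega^\infty\cR]\to[B\Omega^\infty K]$ is a $\cT$-equivalence.

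Iterating the bar construction gives the same statement for all higher deloopings. A connective spectrum is the colimit of the shifted suspension spectra of its deloopings. Hence $A$ induces an isomorphism on $H^*(-,\cF)$ for every $\cF\in\cT$, and so $H^*(L\cC,\cF)=0$.

Suppose that $L\cC$ is not contractible. By (M1) it has a lowest non-zero homotopy sheaf $\pi_iL\cC$. This sheaf is killed by $l^2$, so $\cF=(\pi_iL\cC)/l$ is non-zero. The quotient map defines a non-zero class in $H^i(L\cC,\cF)$. But $\cF\in\cT$ by Corollary \ref{inT}, which is a contradiction.
\end{Proof}

\noindent{\bf Remark:} The theorem gives $K$-theory a universal property. Let $E$ be any $l$-complete, homotopy invariant Nisnevich sheaf of spectra. Then every map $\cR\to E$ extends over $K$, uniquely up to a contractible choice.

\section{The twisted case and deformation $K$-theory}\label{sectwisted}

Now let $F$ be any field of characteristic $p$, and let $\kappa=\overline{\F}_p\subseteq F^{sep}$. The twisted assembly of \cite{Car} is defined on the category of continuous semilinear representations of $G_F$ over $\kappa$. To deform these representations we use Frobenius modules, as is done in constructing moduli stacks of Galois representations \cite{EG}.

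\noindent For a commutative ring $S$ with an endomorphism $\varphi$, let $\Phi_r(S,\varphi)$ be the groupoid of finitely generated projective $S$-modules $P$ equipped with an isomorphism $(\varphi^r)^*P\cong P$. Iterating the isomorphism gives functors $\Phi_r\to\Phi_{rs}$. We write $\Phi(S,\varphi)$ for the colimit. The following is due to Lang and Katz.

\begin{Proposition}\label{katz}
\begin{enumerate}
\item[(1)] If $S$ is a polynomial ring over $F$ and $\varphi$ is the $p$-th power map, then $\Phi(S,\varphi)$ is the groupoid of continuous semilinear representations of $\pi_1Spec(S)$ over $\kappa$.
\item[(2)] If $B$ is a finite commutative $\F_p$-algebra, then $\Phi(F\otimes B,\mathrm{Frob}\otimes1)$ is the groupoid of continuous semilinear representations of $G_F$ on finitely generated projective $\kappa\otimes B$-modules.
\end{enumerate}
\end{Proposition}

\begin{Proof}
Let $q=p^r$. By \cite[Proposition 4.1.1]{Kat} and \'etale descent, taking Frobenius fixed points identifies $\Phi_r(S,\varphi)$ with the semilinear representations over $\F_q$. Passing to the colimit gives (1). For (2), apply this with $S=F$ to objects with an action of $B$. If $V$ corresponds to $P$, then $F^{sep}\otimes_{\F_q}V\cong F^{sep}\otimes_FP$, so projectivity is preserved in both directions by faithful flatness.
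\end{Proof}

\noindent By (2), the functor $B\mapsto\Phi(F\otimes B,\mathrm{Frob}\otimes1)$ extends the infinitesimal deformation theory of these representations to algebraic families.

\noindent The simplicial ring $F[\Delta^\bullet]=F\otimes\F_p[\Delta^\bullet]$ has two natural endomorphisms, $\mathrm{Frob}\otimes1$ and the $p$-th power map $\mathrm{Frob}$. Using direct sum $K$-theory, we define
$$K^{def}F=\bigl|K\Phi(F[\Delta^\bullet],\mathrm{Frob}\otimes1)\bigr|,\qquad K^\Delta F=\bigl|K\Phi(F[\Delta^\bullet],\mathrm{Frob})\bigr| .$$
The first is built from polynomial families of representations of $G_F$. The second is built from representations of the groupoids $\pi_1\Delta^\bullet_F$. In simplicial degree zero, both are the source of Carlsson's twisted assembly. Forgetting the Frobenius structure extends that assembly to ring maps from both spectra to $|K(F[\Delta^\bullet])|\simeq KF$.

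\noindent Let $\varphi$ be either of the two endomorphisms. For a space or spectrum $E$ on which $\varphi$ acts, write $E^{h\varphi^r}$ for the homotopy equalizer of $\varphi^r$ and the identity.

\begin{Proposition}\label{fixed}
The natural map $|K\Phi_r(F[\Delta^\bullet],\varphi)|\to\tau_{\geq0}(KF^{h\varphi^r})$ is an equivalence, where $\varphi$ acts on $KF$ through the Frobenius of $F$.
\end{Proposition}

\begin{Proof}
The equivalence $KF\to|K(F[\Delta^\bullet])|$ commutes with $\varphi$, so the map is defined. Its source is the group completion of the monoid $\mathcal{X}=|\Phi_r(F[\Delta^\bullet],\varphi)|$.

Put $G_n=|GL_n(F[\Delta^\bullet])|$. Projective modules over $F[\Delta^m]$ are free, by the Quillen--Suslin theorem. So the rank $n$ part of $\Phi_r$ is the quotient groupoid of $GL_n$ acting on itself by $\varphi^r$-twisted conjugation. Realization commutes with homotopy orbits, and the homotopy orbit space of this action of $G_n$ on itself is $(BG_n)^{h\varphi^r}$. Thus
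$$\mathcal{X}\simeq\coprod_n(BG_n)^{h\varphi^r}.$$
Homotopy equalizers commute with filtered colimits. The telescope $\mathcal{X}_\infty$ obtained by repeatedly adding the unit object is therefore $\Z\times(BG_\infty)^{h\varphi^r}$.

Karoubi--Villamayor $K$-theory agrees with Quillen $K$-theory for regular rings, so $\Z\times BG_\infty\simeq\Omega^\infty KF$ \cite[\S IV.11]{Wei}. Hence $\mathcal{X}_\infty\to\Omega^\infty(KF^{h\varphi^r})$ is an equivalence. In particular $\pi_0\mathcal{X}_\infty$ is a group. By the group completion theorem, the map from $\mathcal{X}_\infty$ to the group completion of $\mathcal{X}$ is then a homology isomorphism. So the map in the statement is a homology isomorphism on infinite loop spaces, and is an equivalence.
\end{Proof}

\begin{Theorem}\label{twisted}
For every field $F$ of characteristic $p$ there is a natural cofiber sequence
$$K^{def}F\longrightarrow KF\longrightarrow(\tau_{\geq1}KF)_{(p)},$$
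and the same holds for $K^\Delta F$. In particular, for every $l\neq p$ there are equivalences of commutative ring spectra
$$(K^{def}F)^\wedge_l\simeq KF^\wedge_l\simeq(K^\Delta F)^\wedge_l .$$
\end{Theorem}

\begin{Proof}
Let $E=\tau_{\geq1}KF$, and let $E'=\mathrm{colim}_rE^{h\varphi^r}$, with $r$ ordered by divisibility. The spectrum $E'$ is connective, and $\varphi$ is the identity on $K_0F=\Z$. By Proposition \ref{fixed}, $E'$ is the fiber of the rank map $K^{def}F\to H\Z$. The cofiber of $K^{def}F\to KF$ is therefore the cofiber of $E'\to E$. The same is true for $K^\Delta F$.

Suppose that $\varphi$ acts on an abelian group $V$ as multiplication by $p^j$, with $j\geq1$. The integers $p^{jr}-1$ are cofinal for divisibility among the positive integers prime to $p$. So there is an isomorphism of two-term complexes
$$\mathrm{colim}_r\,\bigl[\,V\xrightarrow{\;p^{jr}-1\;}V\,\bigr]\;\cong\;\bigl[\,V\longrightarrow V_{(p)}\,\bigr].$$
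Apply this to the quotients of the filtration (K4) on each homotopy group of $E$. We find that the homotopy groups of $E'$ are prime-to-$p$ torsion, and that those of the cofiber of $E'\to E$ are $\Z_{(p)}$-modules. This identifies the cofiber with $E_{(p)}$, which vanishes mod $l$ for $l\neq p$.
\end{Proof}

\noindent{\bf Remark:} The theorem computes deformation $K$-theory integrally. We have $\pi_0K^{def}F\cong\Z\oplus(F^*\otimes\Z_{(p)}/\Z)$, and $\pi_nK^{def}F\cong K_{n+1}(F;\Z_{(p)}/\Z)$ for $n\geq1$.

\section{The representation ring and Milnor $K$-theory}

Let $R$ be the presheaf which assigns to a connected scheme $X$ the complex representation ring $R[\pi_1X]$. In characteristic $p$ we must compare it with modular representation theory. For a profinite group $G$, let $A[G]=\pi_0KRep_\kappa[G]$ be the ring based on the indecomposable representations over $\kappa$. Let $B[G]$ be its quotient by the relations coming from exact sequences. Choosing Brauer characters gives a decomposition map $R[G]\to B[G]$.

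\begin{Proposition}\label{brauer}
If $F$ has characteristic $p\neq l$, then the maps of simplicial rings
$$A[\pi_1\Delta^\bullet_F]\longrightarrow B[\pi_1\Delta^\bullet_F]\longleftarrow R[\pi_1\Delta^\bullet_F]$$
are weak equivalences mod $l$.
\end{Proposition}

\begin{Proof}
We reduce all rings mod $l$. The three are then algebras over the simplicial Burnside ring $\Omega_\bullet$ of finite \'etale covers of $\Delta^\bullet_F$. Let $S_\bullet\subseteq\Omega_\bullet$ be the multiplicative monoid of elements which map to units of $\pi_0\Omega_\bullet$.

The set $\pi_0S_\bullet$ is a group, and a commutative monoid has the same classifying space as its group completion. So $S_\bullet\to S_\bullet^{gp}$ is a weak equivalence. The map $\Z[S_\bullet]\to\Z[S^{gp}_\bullet]$ is thus a levelwise flat weak equivalence. It follows that inverting $S_\bullet$ levelwise does not change the homotopy groups of any simplicial $\Omega_\bullet$-module. It suffices to show that each element in the kernel or cokernel of our maps, in degree $m$, is killed by an element of $S_m$.

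Such an element is defined over a finite quotient $Q$ of $\pi_1\Delta^m_F$. Embed $Q$ in some $SL_n(\F_p)$, and let $Y$ be the set of cosets of a Sylow $l$-subgroup of $SL_n(\F_p)$. Multiplication by the $Q$-set $Y$ is a sum of operators $Ind_H^QRes^Q_H$ in which $H$ is an $l$-group. Our maps commute with induction and restriction, and they are isomorphisms for $l$-groups. So $[Y]$ kills their kernels and cokernels over $Q$.

It remains to see that $[Y]\in S_m$, which we check at a vertex. Since $H^1(F,SL_n)$ is trivial, every $SL_n(\F_p)$-torsor over $F$ is the fiber of the Lang map over some $g\in SL_n(F)$. Writing $g$ as a product of elementary matrices gives a map $\Delta^1_F\to SL_n$ which joins $g$ to $1$. Hence the class of $[Y]$ in $\pi_0\Omega_\bullet$ is the integer $|Y|$, which is prime to $l$.
\end{Proof}

\begin{Theorem}\label{milnor}
Let $F$ contain an algebraically closed field $k$, and let $m$ be a positive integer invertible in $k$.
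\begin{enumerate}
\item[(1)] If $char(k)=0$, then $K^M_n(F)/m\cong\pi_n\bigl((LHR)(F);\Z/m\bigr)$ for all $n$.
\item[(2)] If $char(k)=p>0$, then $K^M_n(F)/m\cong H_n\bigl(R[\pi_1\Delta^\bullet_F]\otimes\Z/m\bigr)$ for all $n$.
\end{enumerate}
\end{Theorem}

\begin{Proof}
We may take $m=l^\nu$. By (K1), the functor $-\wedge_{Kk}H\Z$ agrees mod $m$ with the cofiber of multiplication by $\beta$. By (K3),
$$\pi_n\bigl(KF\wedge_{Kk}H\Z;\Z/m\bigr)\cong K^M_n(F)/m .$$

In characteristic zero, $\cR(X)$ is a sum of copies of $Kk$ indexed by the irreducible representations. Thus $\cR\wedge_{Kk}H\Z\simeq HR$. Since $L$ is exact, (1) follows from Theorem \ref{main}.

In characteristic $p$ we may take $k=\kappa$. The additive category $Rep_\kappa[G]$ is a filtered union of categories of projective modules over the finite dimensional algebras $End(V)$. The mod-$l$ $K$-theory of an $\F_p$-algebra is unchanged on dividing by a nilpotent ideal \cite{Wei2}. Hence $KRep_\kappa[G]$ is, mod $l$, a sum of copies of $K\kappa$ indexed by the indecomposable representations. The natural map
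$$KRep_\kappa[G]\wedge_{K\kappa}H\Z\longrightarrow HA[G]$$
is therefore an equivalence mod $l$. By Proposition \ref{katz}, $K^\Delta F\wedge_{K\kappa}H\Z$ is equivalent mod $l$ to the simplicial abelian group $A[\pi_1\Delta^\bullet_F]$. Statement (2) now follows from Theorem \ref{twisted} and Proposition \ref{brauer}.
\end{Proof}

\end{document}
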